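\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}

\newcommand{\dom}{\textnormal{dom}}
\newcommand{\Dom}{\textnormal{Dom}}

\title[Zone diagrams by greedy selection]{Zone diagrams in compact subsets of strictly convex normed spaces by greedy selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A zone diagram is a variant of a Voronoi diagram in which each site competes with the regions of the other sites. E. Kopeck\'a, D. Reem and S. Reich proved that finitely many pairwise disjoint compact sites in a compact and convex subset of a uniformly convex normed space have a zone diagram, provided that they have the so-called emanation property. We give a short and elementary proof of this theorem, which needs only strict convexity and does without the emanation property. On a finite set of points, one greedy pass solves the defining equations exactly, and a Hausdorff limit of such solutions is a zone diagram. No fixed point theorem is used. We also show that zone diagrams exist in every finite metric space, but not in every compact one.
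\end{abstract}

\maketitle

\section{Introduction}

Suppose that several sets $P_k$, called sites, are given in a metric space. The Voronoi diagram assigns to $P_k$ the points which are at least as close to it as to all the other sites. A zone diagram assigns to $P_k$ the set $R_k$ of points which are at least as close to it as to all the other \emph{regions} $R_j$. The regions are thus unknowns in a system of equations, and the first question is whether this system has a solution.

Zone diagrams are due to T. Asano, J. Matou\v{s}ek and T. Tokuyama \cite{AMT}, who established existence and uniqueness for finitely many point sites in the Euclidean plane. D. Reem and S. Reich \cite{RR} obtained existence for two sites in any metric space from the Knaster--Tarski theorem. Building on this, A. Kawamura, J. Matou\v{s}ek and T. Tokuyama \cite{KMT} proved existence and uniqueness for positively separated sites in finite dimensional normed spaces which are smooth and strictly convex. Relaxed notions, which are easier to construct, appear in \cite{BKK,RR}, and computation is discussed in \cite{Reem}.

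The result which concerns us is that of E. Kopeck\'a, D. Reem and S. Reich \cite[Theorem 7.2]{KRR}: a zone diagram exists for finitely many pairwise disjoint compact sites in a compact and convex subset $X$ of a uniformly convex normed space, if the sites have the emanation property. This property is a semicontinuity condition on the lengths of the chords of $X$ which start at a point of a site. The proof in \cite{KRR} rests on the Schauder fixed point theorem, on the Curtis--Schori theorem about the Hilbert cube, and on the local connectedness and the stability of Voronoi cells.

In this paper we prove the same statement for strictly convex norms and without the emanation property (Theorem \ref{thm:main}). The removal of this property was posed as a problem in \cite[Section 8]{KRR}. The only result quoted in the proof is the compactness of the space of nonempty closed subsets of a compact metric space. The main observation is that the circularity of the definition disappears on a finite set, once the pairs consisting of a point and a site are examined in order of distance.

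The simplest earlier existence proof known to us for more than two sites is that of \cite{KMT}, and it does not cover this setting. It uses smoothness and finite dimension, and it obtains existence together with uniqueness, which can fail for nonsmooth strictly convex norms \cite[Section 5]{KMT}. Our argument gives no information about uniqueness.

The ingredients of our proof have precedents. Lemma \ref{lem:greedy} can be read as an instance of P. Duchet's theorem on kernels of directed graphs \cite{Duchet}, and a similar selection by increasing radii is used in facility location by R. Mettu and G. Plaxton \cite{MP}. Lemma \ref{lem:ties} is known, with essentially the same proof; see \cite[Lemma 6]{IKMRT} and \cite{Reem}. A Hausdorff limit is also the last step in \cite{KRR}, where the sites, rather than the space, are replaced by finite sets. What appears to be new is the greedy solution of the zone equations and its use in an existence proof.

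Section \ref{sec:def} fixes the notation and Section \ref{sec:outline} describes the idea. The proof occupies Sections \ref{sec:tools} and \ref{sec:main}. Section \ref{sec:end} contains an extension, a counterexample and some questions, none of which is needed for the main result.

\section{Definitions and Notation}\label{sec:def}

Let $(X,d)$ be a metric space. We write $d(x,A)=\inf\{d(x,a):a\in A\}$, with $d(x,\emptyset)=\infty$. In a normed space, real or complex and of any dimension, $d(x,y)=|x-y|$. Throughout, $K$ is a finite set with at least two elements, and the sites $P_k\subseteq X$, $k\in K$, are nonempty.

\begin{defin}
For $P,A\subseteq X$, put $\dom(P,A)=\{x\in X: d(x,P)\leq d(x,A)\}$. A zone diagram of the sites $(P_k)_{k\in K}$ is a tuple $(R_k)_{k\in K}$ of nonempty subsets of $X$ such that
\[
R_k=\dom\Bigl(P_k,\bigcup_{j\neq k}R_j\Bigr)\qquad\text{for all }k\in K.
\]
\end{defin}

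\begin{defin}
A normed space is strictly convex if $|(u+v)/2|<1$ for any two distinct unit vectors $u$ and $v$.
\end{defin}

Every uniformly convex space is strictly convex. We use strict convexity in the form
\begin{equation}\label{eq:strict}
u\neq v,\quad |u|,|v|\leq r,\quad 0<t<1\quad\Longrightarrow\quad |tu+(1-t)v|<r.
\end{equation}
Indeed, the convex function $s\mapsto|su+(1-s)v|$ is at most $r$ on $[0,1]$. If it reached $r$ at an interior point, it would be constant, and its values at $0$, $1/2$ and $1$ would contradict the definition.

The Hausdorff distance between nonempty bounded sets is
\[
D(A,B)=\max\Bigl\{\sup_{a\in A}d(a,B),\ \sup_{b\in B}d(b,A)\Bigr\}.
\]
It satisfies $|d(x,A)-d(y,B)|\leq d(x,y)+D(A,B)$. We recall the classical selection theorem: if $X$ is compact, then every sequence of nonempty closed subsets of $X$ has a subsequence which converges with respect to $D$ to a nonempty closed set (see, e.g., \cite{IN}).

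\section{Outline of the proof of the main result}\label{sec:outline}

Think of a pair $(x,k)$ as a claim of the site $P_k$ to the point $x$, at the cost $d(x,P_k)$. A claim $(y,j)$ with $j\neq k$ \emph{blocks} $(x,k)$ if $d(x,y)<d(x,P_k)$. The zone equations say that a claim is granted exactly when no granted claim blocks it. In the language of directed graphs, the granted claims form a kernel.

Since $d$ is symmetric, a claim which blocks another of no greater cost is blocked by it in return. Hence finitely many claims can be settled one at a time, cheapest first, and no decision ever has to be revised (Lemma \ref{lem:greedy}). We do this on finer and finer finite subsets of $X$ and pass to a limit. The limit satisfies the zone equations except possibly at points where the two distances being compared are equal. Strict convexity takes care of these points (Lemma \ref{lem:ties}).

\section{Two technical tools}\label{sec:tools}

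The first lemma solves the zone equations on a finite set.

\begin{lem}\label{lem:greedy}
Let $(P_k)_{k\in K}$ be sites in a metric space $X$, and let $F\subseteq X$ be finite. Then there are sets $S_k\subseteq F$ such that
\[
S_k=F\cap\dom\Bigl(P_k,\bigcup_{j\neq k}S_j\Bigr)\qquad\text{for all }k\in K.
\]
\end{lem}

\begin{proof}
List the pairs $(x,k)\in F\times K$ in nondecreasing order of $d(x,P_k)$. Start with empty sets $S_k$ and go through the list once. When $(x,k)$ is reached, add $x$ to $S_k$, unless $d(x,y)<d(x,P_k)$ for some point $y$ already placed in a set $S_j$ with $j\neq k$.

Consider the final sets. If $x\in F\setminus S_k$, then the point $y$ which caused its rejection shows that $x\notin\dom(P_k,\bigcup_{j\neq k}S_j)$. It remains to check that $d(x,P_k)\leq d(x,y)$ whenever $x\in S_k$, $y\in S_j$ and $j\neq k$. If $(y,j)$ precedes $(x,k)$, this holds because $x$ was accepted. If $(x,k)$ precedes $(y,j)$, then the order of the list and the acceptance of $y$ give
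\[
d(x,P_k)\leq d(y,P_j)\leq d(y,x).\qedhere
\]
\end{proof}

The second lemma is the only place where the geometry of the space enters.

\begin{lem}\label{lem:ties}
Let $X$ be a convex subset of a strictly convex normed space, and let $P,A\subseteq X$ be nonempty, compact and disjoint. Then every $x\in\dom(P,A)$ is a limit of points $z\in X$ with $d(z,P)<d(z,A)$.
\end{lem}

\begin{proof}
Let $p\in P$ be nearest to $x$. For $0<t<1$, put $z=x+t(p-x)\in X$, and let $a\in A$ be nearest to $z$. The vectors
\[
u=\frac{z-p}{1-t}=x-p\qquad\text{and}\qquad v=\frac{z-a}{1-t}
\]
are distinct because $a\neq p$, and $tu+(1-t)v=x-a$. If $|v|\leq|u|$, then \eqref{eq:strict} gives $|x-a|<|u|=d(x,P)$, contrary to $x\in\dom(P,A)$. Hence $|u|<|v|$, and so $d(z,P)\leq|z-p|<|z-a|=d(z,A)$. Now let $t\to0$.
\end{proof}

\section{The main result}\label{sec:main}

\begin{thm}\label{thm:main}
Let $X$ be a compact and convex subset of a strictly convex normed space. Then every finite tuple $(P_k)_{k\in K}$ of pairwise disjoint compact sites in $X$ has a zone diagram.
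\end{thm}

\begin{proof}
For each positive integer $m$, let $F_m$ be the union of finite $1/m$-nets of $X$ and of each of the sites. Lemma \ref{lem:greedy} provides sets $S_{m,k}\subseteq F_m$ such that, for $x\in F_m$,
\begin{equation}\label{eq:finite}
x\in S_{m,k}\quad\Longleftrightarrow\quad d(x,P_k)\leq\min_{j\neq k}d(x,S_{m,j}).
\end{equation}
In particular, $S_{m,k}$ contains the nonempty set $F_m\cap P_k$. After passing to a subsequence, we may assume that for each $k$ the sets $S_{m,k}$ converge in the Hausdorff distance to a compact set $R_k\subseteq X$. Then $P_k\subseteq R_k$, and
\begin{equation}\label{eq:limit}
d(x_m,S_{m,k})\to d(x,R_k)\qquad\text{whenever }x_m\to x.
\end{equation}
Put $A_k=\bigcup_{j\neq k}R_j$. We claim that for every $k$,
\begin{equation}\label{eq:sandwich}
\{x\in X: d(x,P_k)<d(x,A_k)\}\subseteq R_k\subseteq\dom(P_k,A_k).
\end{equation}

If $x\in R_k$, choose $x_m\in S_{m,k}$ with $x_m\to x$. These points satisfy the inequality in \eqref{eq:finite}, and by \eqref{eq:limit} we obtain $d(x,P_k)\leq d(x,A_k)$ in the limit. If $x\in X$ and $d(x,P_k)<d(x,A_k)$, choose $x_m\in F_m$ with $x_m\to x$. By \eqref{eq:limit}, the inequality in \eqref{eq:finite} holds at $x_m$ for all large $m$. Thus $x_m\in S_{m,k}$ for these $m$, and $x\in R_k$. This proves \eqref{eq:sandwich}.

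The compact sets $P_k$ and $A_k$ are disjoint. Indeed, suppose that $p\in P_k\cap R_j$ with $j\neq k$. Then $p\in R_k\subseteq A_j$, so \eqref{eq:sandwich} gives $d(p,P_j)\leq d(p,A_j)=0$, and $p$ lies in two different sites, which is impossible.

By Lemma \ref{lem:ties}, every point of $\dom(P_k,A_k)$ is therefore a limit of points of the leftmost set in \eqref{eq:sandwich}. Since $R_k$ is closed, $R_k=\dom(P_k,A_k)$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

Taking $F=X$ in Lemma \ref{lem:greedy} shows that in a finite metric space every finite tuple of sites has a zone diagram. For two sites this is contained in \cite{RR}.

The proof of Theorem \ref{thm:main} also works for unbounded sets in finite dimension. This removes smoothness from the existence part of \cite[Theorem 1.2]{KMT}.

\begin{prop}
Let $X$ be a closed and convex subset of a finite dimensional strictly convex normed space. Then every finite tuple of pairwise disjoint closed sites in $X$ has a zone diagram.
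\end{prop}

\begin{proof}
Choose finite sets $F_1\subseteq F_2\subseteq\cdots\subseteq X$ such that $F_1$ meets every site, and their union contains dense subsets of $X$ and of every site. Define $S_{m,k}$ as before. The functions $d(\cdot,S_{m,k})$ are $1$-Lipschitz and bounded by $d(\cdot,F_1\cap P_k)$. By the Arzel\`a--Ascoli theorem, along a subsequence they converge locally uniformly to $1$-Lipschitz functions $f_k$.

Let $R_k$ be the zero set of $f_k$. It is closed and contains $P_k$, and $f_k\leq d(\cdot,R_k)$. Given $x\in X$, nearest points to $x$ in the sets $S_{m,k}$ form a bounded sequence, and any cluster point $y$ of this sequence satisfies $y\in R_k$ and $|x-y|=f_k(x)$. Hence $f_k=d(\cdot,R_k)$, and \eqref{eq:limit} holds. The rest of the proof is unchanged, because Lemma \ref{lem:ties} uses compactness only to find nearest points.
\end{proof}

The inclusions \eqref{eq:sandwich} can be achieved in any compact metric space. The possibility that zone diagrams exist in all metric spaces was left open in the introduction of \cite{KMT}. The next example rules it out, so some geometric input such as Lemma \ref{lem:ties} is necessary. The example encodes S. Yablo's paradox \cite{Yablo}.

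\begin{expl}
We construct a compact metric space in which three point sites have no zone diagram. Take distinct points $v_1,v_2,\ldots$ and $w_k,p_k$ for $k=1,2,3$. Put
\[
X_k=\{v_n:n\equiv k \ (\mathrm{mod}\ 3)\}\cup\{w_k\},\qquad h(v_n)=2^{-n},\qquad h(w_k)=0.
\]
Write $v_n\rhd v_m$ if $m=n+1$, or if $m>n$ with $n\equiv0$ and $m\equiv1\pmod 3$. For distinct $x,y\in X_1\cup X_2\cup X_3$ with $h(x)\geq h(y)$, let
\[
d(x,y)=d(y,x)=\begin{cases}
h(x)&\text{if $x$ and $y$ lie in the same }X_k,\\
1+h(x)-h(y)&\text{if }x\rhd y,\\
1+h(x)&\text{otherwise.}
\end{cases}
\]
Let $d(x,p_k)=1+h(x)$ for $x\in X_k$, and let all remaining distances between distinct points be $2$.

Distances between different blocks $X_k$, $\{p_k\}$ lie in $[1,2]$, and on each $X_k$ the function $d$ is an ultrametric bounded by $1/2$. So the triangle inequality needs checking only for $x,y\in X_k$ with $h(x)>h(y)$ and $z\notin X_k$, where it amounts to $|d(x,z)-d(y,z)|\leq h(x)$. This is clear if $z$ is one of the $p_j$. Otherwise both distances lie in $[1+H-h(x),1+H]$, where $H=\max\{h(x),h(z)\}$. The space is compact, since $X_k$ consists of a sequence and its limit $w_k$.

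Suppose that $(R_1,R_2,R_3)$ is a zone diagram of the sites $\{p_k\}$. Then $p_k\in R_k$. Moreover, $R_k\subseteq X_k\cup\{p_k\}$, because any other point is strictly closer to another site. For $x\in X_k$ and $y\notin X_k\cup\{p_k\}$, we have $d(x,y)<d(x,p_k)$ exactly when $x\rhd y$. (Note that $y\rhd x$ implies $h(y)-h(x)\geq h(x)$.) Call a point \emph{occupied} if it lies in some $R_k$. Then $v_n$ is occupied if and only if no $v_m$ with $v_n\rhd v_m$ is occupied.

Applying this three times, we see that a term of the sequence $v_1,v_4,v_7,\ldots$ is occupied if and only if no later term is. If some term is occupied, then the next one is both unoccupied and occupied. If no term is occupied, then $v_1$ is occupied. Both cases are contradictory.
\end{expl}

We do not know whether Theorem \ref{thm:main} holds for every norm, or whether compactness can be dropped in infinite dimensional uniformly convex spaces. Both questions go back to \cite{KRR}. Finally, our proof shows that every Hausdorff cluster point of the tuples $(S_{m,k})_{k\in K}$ is a zone diagram. When the zone diagram is unique, the whole sequence therefore converges to it, and it would be useful to know how fast.

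\end{document}
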